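\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\OI}{\mathbf{OI}}
\newcommand{\QSym}{\mathbf{QSym}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
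\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Sharp Representation Stability for Sequences of $0$-Hecke Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a module over the $0$-Hecke category $\cH$ with generators and relations in degrees $\le r$ is filtered, from degree $r$ on, by explicit cyclic modules. This gives a cancellation-free form of representation stability with an optimal stable range. We also compute the regularity of every $\cH$-module, correct Laudone's basis for the Grothendieck group, and show that this group is free over the ring of quasisymmetric functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Representation stability for a finitely generated $\FI$-module in characteristic zero says that, past an explicit degree, a finite list of partitions records all of its irreducible constituents \cite{CEF}. Laudone \cite{La} introduced the $0$-Hecke category $\cH$ in order to obtain a similar theory for the algebras $H_n(0)$. He defined \emph{padded induced modules} $M(\alpha,k)$, for $\alpha$ a composition and $-1\le k\le|\alpha|$. His main theorem \cite[Theorem 1.1]{La} states that the class of a finitely generated $\cH$-module is a unique integer combination of the classes $[M(\alpha,k)]$.

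Such a decomposition may involve cancellation, and it comes with no bound on the compositions that occur. Moreover, the uniqueness assertion needs a correction, because
\begin{equation}\label{eq:small}
[M((2),1)]-[M((2),0)]=[M((1,1),1)]-[M((1,1),0)].
\end{equation}
In this paper we address all three points. The main new ingredient is a second family of padded induced modules $N(\alpha,k)$. The composition factors of $M(\alpha,k)$ are found by shuffling small letters into a word with descent composition $\alpha$. Those of $N(\alpha,k)$ are found by shuffling in large letters.

For an $\cH$-module $V$, let $t_0(V)$ and $t_1(V)$ be its generation and relation degrees, and let $V_{\ge r}$ be its part in degrees $\geq r$. We write $\bC_\alpha$ for the simple $0$-Hecke module indexed by $\alpha$, and $D(\alpha)$ for the descent set of $\alpha$.

\begin{theorem}\label{thm:A}
Let $V$ be a finitely generated $\cH$-module and let $r\ge\max(t_0(V),t_1(V),0)$. Choose any composition series of $V_r$, with factors $\bC_{\alpha_1},\dots,\bC_{\alpha_d}$. The submodules generated by its terms form a filtration of $V_{\ge r}$ with successive quotients $N(\alpha_i,k_i)$, where $0\le k_i\le t_0(V)$. In particular,
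\[
[V_n]=\sum_{i=1}^d\,[N(\alpha_i,k_i)_n]\qquad\text{for all }n\ge r .
\]
\end{theorem}

The integers $k_i$ are read off from the single map $V_{r-1}\to V_r$. A version of the theorem holds over any commutative ring and without finite generation (Theorem \ref{thm:ring}).

We use Theorem \ref{thm:A} to determine the Grothendieck group $\cG$ of finitely generated $\cH$-modules. Induction makes $\cG$ a module over the ring $\QSym$ of quasisymmetric functions. Write $\reg(V)$ for the regularity of $V$.

\begin{theorem}\label{thm:B}
\begin{enumerate}[(a)]
\item The classes $[M(\alpha,k)]$ with $|\alpha|-k\notin D(\alpha)$ form a $\bZ$-basis of $\cG$. The expansion of $[V]$ in this basis involves only pairs with $|\alpha|\le\reg(V)$ and $k\le t_0(V)$.
\item The $\QSym$-module $\cG$ is free. A basis consists of $[\bC_\emptyset]$ and the classes $[M(\beta,0)]$, for all compositions $\beta$.
\item The class $[V]$ is determined by the sequence of classes $[V_n]$.
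\end{enumerate}
\end{theorem}

Both bounds in (a) are attained by the induced modules. Part (b) answers Question (5) of \cite[\S14]{La}. Question (3) there asks whether the regularity can be bounded, and suggests that it cannot. In fact there is an exact formula.

\begin{theorem}\label{thm:C}
Let $V$ be any $\cH$-module over any commutative ring, and let $n\ge0$. If $\Tor_1(V)_{n+1}=0$, then $\Tor_p(V)_{n+p}=0$ for all $p\ge1$. Consequently
\[
\reg(V)=\max\big(t_0(V),\,t_1(V)-1\big).
\]
\end{theorem}

Thus Theorem \ref{thm:A} applies whenever $r>\reg(V)$, and it is easy to see that its conclusion fails whenever $r<\reg(V)$. One might hope to reach $r=\reg(V)$ by allowing both families of padded induced modules. We show that this is impossible.

\begin{theorem}\label{thm:D}
Over any field there is a finitely generated $\cH$-module $V=V_{\ge3}$ with $\reg(V)=3$ that has no filtration whose quotients are modules $M(\alpha,k)$ or $N(\alpha,k)$ with $|\alpha|=3$.
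\end{theorem}

\subsection{Outline of Argument}
\begin{enumerate}
\item An induced module has one natural basis built from the generators $\pi_i$ and another built from the $\pi_i-1$. In \S\ref{sec:padded} we obtain $N(\alpha,k)$ from the second in the way that $M(\alpha,k)$ is obtained from the first.
\item Setting $\pi_n=1$ defines an algebra map $H_{n+1}(0)\to H_n(0)$. We use it to show that $V_n\to V_{n+1}$ is injective if $V$ has no minimal relation in degree $n+1$ (Lemma \ref{lem:inj}).
\item Induction with the derivative functor then gives Theorem \ref{thm:C}. It also shows that a common eigenvector of the $\pi_i$ in degree $r\ge t_1(V)$ generates a copy of some $N(\alpha,k)$ (Proposition \ref{prop:key}). Theorem \ref{thm:A} follows.
\item Two short exact sequences relate the two families. Together with a computation in $\QSym$, they give Theorem \ref{thm:B} in \S\ref{sec:groth}.
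\item In \S\ref{sec:sharp} we prove Theorem \ref{thm:D}, using three idempotent $12\times12$ matrices with no common invariant complete flag.
\end{enumerate}

\subsection{Relation to Previous Work}
\begin{itemize}
\item From \cite{La} we use only the definitions, the $\cH$-module criterion, and noetherianity. The spanning half of \cite[Theorem 1.1]{La} is true, and we prove it independently; see Remark \ref{rmk:gap}. Statement numbers refer to the arXiv version of that paper.
\item Finiteness of regularity for finitely generated $\cH$-modules is deduced in \cite[\S8]{La} by restricting to $\OI$. The best explicit bound we know of comes from the same restriction: Gan and Li \cite{GL2} prove $\reg(V)\le 2^{2^{t_0}}\max(t_0,t_1)$ for nonzero $\OI$-modules, and that $\dim V_n$ is polynomial from that degree on. For $\FI$-modules, Church and Ellenberg \cite{CE} prove $t_p\le t_0+t_1+p-1$ for $p\geq1$. Theorem \ref{thm:C} removes the dependence on $t_0$ for $\cH$-modules.
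\item Our use of the Koszul complex and the derivative follows the $\FI$ arguments of \cite{CE,GL1,Gan,Ch}. Lemma \ref{lem:les} is the analogue of the long exact sequences in \cite{Gan,Ch}. What is special to $\cH$ is Lemma \ref{lem:inj}.
\item Sam and Snowden \cite{SS} show that in characteristic zero the Grothendieck group of $\FI$-modules is free of rank two over the ring of symmetric functions. G\"unt\"urk\"un and Snowden \cite{GS} find a basis and the effective cone for $\OI$. Theorem \ref{thm:B} and Corollary \ref{cor:effective} are the counterparts for $\cH$. The form of Theorem \ref{thm:A} was suggested by the decomposition of stable monomial ideals due to Eliahou and Kervaire \cite{EK}.
\end{itemize}

\subsection{Conventions}
We work over a field $\bk$ of any characteristic. In \S\S\ref{sec:background}--\ref{sec:stability}, every statement that does not mention dimensions, simple modules or Grothendieck groups holds, with the same proof, over any commutative ring $\bk$. The exception is Proposition \ref{prop:cyclic}. We write $\langle U\rangle$ for the $\cH$-submodule generated by $U$.

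\section{Background}\label{sec:background}

\subsection{Compositions}
A composition $\alpha\vDash r$ is determined by $r$ and its descent set $D(\alpha)\subseteq[r-1]$. The \emph{binary word} of $\alpha$ is $\eps_1\cdots\eps_{r-1}$, where $\eps_i=0$ if $i\in D(\alpha)$ and $\eps_i=1$ otherwise. As in \cite{La}, $\beta+\gamma$ is the concatenation of $\beta$ and $\gamma$, and $\beta\lhd\gamma$ is obtained from it by merging the last part of $\beta$ with the first part of $\gamma$. If one of the two is empty, both operations return the other. We read $(0)$ as the empty composition.

\subsection{The $0$-Hecke Algebra}
The algebra $H_n=H_n(0)$ is generated by idempotents $\pi_1,\dots,\pi_{n-1}$ satisfying the braid relations. The elements $\ol\pi_i=\pi_i-1$ also satisfy the braid relations, and $\ol\pi_i^2=-\ol\pi_i$. Products along reduced words give two bases $\{\pi_w\}$ and $\{\ol\pi_w\}$ indexed by permutations.

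We say that a vector $v$ in an $H_r$-module has \emph{type} $\alpha\vDash r$ if $\pi_iv=\eps_iv$ for all $i$. Let $\bC_\alpha=\bk v_\alpha$ with $v_\alpha$ of type $\alpha$. These are all the simple $H_r$-modules \cite{Nor}.

\subsection{The Quasisymmetric Characteristic}
The map $\Ch[\bC_\alpha]=F_\alpha$ identifies the sum of the Grothendieck groups of the $H_n$, under the induction product, with the ring $\QSym$ \cite{DKLT,KT}. Here $F_\alpha$ is the fundamental quasisymmetric function. If $X$ and $Y$ are ordered alphabets and $X$ precedes $Y$, then \cite[\S5]{GR}
\begin{equation}\label{eq:coproduct}
F_\alpha(X,Y)=\sum_{t=0}^{|\alpha|}F_{\eta_t(\alpha)}(X)\,F_{\tau_{|\alpha|-t}(\alpha)}(Y),
\end{equation}
where $\eta_t(\alpha)$ and $\tau_t(\alpha)$ consist of the first and the last $t$ boxes of the ribbon $\alpha$.

\subsection{$\cH$-Modules}
By the criterion in \cite[\S2.5]{La}, an $\cH$-module is a sequence of $H_n$-modules $V_n$ with $H_n$-linear maps $\phi\colon V_n\to V_{n+1}$ such that
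\begin{equation}\label{eq:axiom}
\pi_{n+1}\phi^2v=\phi^2v\qquad\text{for all }v\in V_n.
\end{equation}
Over a field, submodules of finitely generated $\cH$-modules are finitely generated \cite[\S2.5]{La}. We regard an $H_r$-module as an $\cH$-module concentrated in degree $r$.

For $1\le j\le n+1$, define maps $V_n\to V_{n+1}$ by
\[
d_j=\pi_j\pi_{j+1}\cdots\pi_n\phi,\qquad \ol d_j=\ol\pi_j\ol\pi_{j+1}\cdots\ol\pi_n\phi .
\]
Thus $d_{n+1}=\ol d_{n+1}=\phi$. Put $T_j=\pi_j\cdots\pi_n$, $\ol T_j=\ol\pi_j\cdots\ol\pi_n$ and $T'_j=\pi_j\cdots\pi_{n-1}$. For $i\le l\le n-1$, the braid relations give $\pi_{l+1}T_i=T_i\pi_l$ and $\ol\pi_{l+1}\ol T_i=\ol T_i\ol\pi_l$. The second identity also reads $\pi_{l+1}\ol T_i=\ol T_i\pi_l$. The first implies
\begin{equation}\label{eq:T}
T_jT'_i\pi_n=T_iT'_{j-1}\qquad(1\le i<j\le n+1).
\end{equation}

\begin{lemma}\label{lem:d}
Let $v\in V_{n-1}$.
\begin{enumerate}[(a)]
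\item $d_jd_iv=d_id_{j-1}v$ for $1\le i<j\le n+1$.
\item $\ol d_id_jv=0$ for $1\le i\le j\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply \eqref{eq:T} to $\phi^2v$, which is fixed by $\pi_n$. For (b), we have
\[
\ol d_id_jv=\ol T_iT'_j\phi^2v=\pi_{j+1}\cdots\pi_n\ol T_i\phi^2v.
\]
This vanishes because the last factor of $\ol T_i$ is $\ol\pi_n$.
\end{proof}

Part (a) says that the $d_j$ make $V$ an $\OI$-module. Since $H_{n+1}=\sum_jT_jH_n$, the space of generators of $V$ in degree $m$ is
\[
\Tor_0(V)_m=V_m\Big/\sum\nolimits_j d_jV_{m-1}.
\]
Let $\Tor_p$ be the left derived functors of $\Tor_0$. Let $t_p(V)$ be the supremum of the degrees in which $\Tor_p(V)$ is nonzero, or $-1$ if it is zero. Set $\reg(V)=\sup_p\,(t_p(V)-p)$. By the long exact sequence, $t_1(V/U)\le\max(t_1(V),t_0(U))$.

\section{Induced Modules}

For an $H_r$-module $W$, the \emph{induced module} $M(W)$ is zero in degrees less than $r$, and
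\[
M(W)_m=H_m\otimes_{H_r\otimes H_{m-r}}(W\otimes\bC_{(m-r)}),\qquad \phi(h\otimes w)=h\otimes w .
\]
It satisfies $\Hom(M(W),V)=\Hom_{H_r}(W,V_r)$. In particular, the $M(H_r)$ are projective generators. We write $M(\alpha)=M(\bC_\alpha)$.

Let $u$ be a word of length $m$ in the letters $a$ and $b$, with exactly $r$ letters $a$. Let $\sigma$ be the shortest permutation taking $[r]$ to the set of positions of the $a$'s, and put $e_u=\pi_\sigma$ and $\ol e_u=\ol\pi_\sigma$. These $\sigma$ are the minimal coset representatives, so
\[
M(W)_m=\bigoplus_u e_u\otimes W=\bigoplus_u\ol e_u\otimes W .
\]
The action is given by the following table. Here $s_iu$ is $u$ with its letters $u_i$ and $u_{i+1}$ exchanged, and in the last row these are the $j$th and $(j+1)$st letters $a$.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
u_iu_{i+1}&\pi_i(e_u\otimes w)&\ol\pi_i(\ol e_u\otimes w)\\ \hline
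ab&e_{s_iu}\otimes w&\ol e_{s_iu}\otimes w\\
ba&e_u\otimes w&-\ol e_u\otimes w\\
bb&e_u\otimes w&0\\
aa&e_u\otimes\pi_jw&\ol e_u\otimes\ol\pi_jw
\end{array}
\end{equation}
In both bases $\phi$ appends a $b$ to $u$. In the first basis $d_j$ inserts a $b$ in position $j$.

For any $\cH$-module $V$, define the \emph{Koszul complex} by
\[
K_p(V)_m=\bigoplus_{S\subseteq[m],\ |S|=p}V_{m-p}.
\]
On the summand $S=\{s_1<\dots<s_p\}$, the component of the differential landing in the summand $S\setminus\{s_l\}$ is $(-1)^{l-1}d_{s_l-l+1}$. This is a complex by Lemma \ref{lem:d}(a).

\begin{lemma}\label{lem:koszul}
The $p$th homology of $K(V)_m$ is $\Tor_p(V)_m$. Moreover, $\Tor_p(M(W))=0$ for $p>0$.
\end{lemma}

\begin{proof}
The functor $K$ is exact and its zeroth homology is $\Tor_0$. The complex $K(M(W))_m$ is a direct sum over words $u$. The summand for $u$ is $W$ tensored with the augmented chain complex of the simplex whose vertices are the positions of the $b$'s in $u$. It has no homology for $p>0$. Both claims follow, since every module has a resolution by sums of the $M(H_r)$.
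\end{proof}

\section{Padded Induced Modules}\label{sec:padded}

Let $\alpha\vDash r$ and $-1\le k\le r$. Call a word $u$ \emph{$k$-admissible} if no $b$ occurs among its first $r-k$ letters.

\begin{definition}
For $k<r$, set
\[
M(\alpha,k)=M(\alpha)/\langle d_{r-k}v_\alpha\rangle,\qquad N(\alpha,k)=M(\alpha)/\langle\ol d_{r-k}v_\alpha\rangle .
\]
Set $M(\alpha,r)=N(\alpha,r)=M(\alpha)$.
\end{definition}

The modules $M(\alpha,k)$ are those of \cite[\S4]{La}. Note that $M(\alpha,-1)=N(\alpha,-1)=\bC_\alpha$. All of these modules have $t_0=r$ and $t_1\le r+1$.

\begin{proposition}\label{prop:basis}
The vectors $e_u\otimes v_\alpha$ with $u$ $k$-admissible form a basis of $M(\alpha,k)$. The corresponding vectors $\ol e_u\otimes v_\alpha$ form a basis of $N(\alpha,k)$.
\end{proposition}

\begin{proof}
Assume $k<r$. The inadmissible words are exactly those obtained from $a^{r-k-1}ba^{k+1}$ by appending $b$'s and making moves $ab\to ba$. In the two bases, this word indexes $d_{r-k}v_\alpha$ and $\ol d_{r-k}v_\alpha$. By \eqref{eq:table}, the inadmissible words therefore index a basis of the submodule that we divide by.
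\end{proof}

\begin{corollary}\label{cor:shuffle}
For $k\ge0$, both modules have dimension $\binom{s+k}{k}$ in degree $r+s$. Fix a word $w_1\cdots w_r$ of distinct integers with descent set $D(\alpha)$, and an increasing word $z$ of $s$ integers larger than all the $w_i$. The composition factors of $N(\alpha,k)_{r+s}$ are given by the descent sets of those shuffles of $w$ and $z$ that begin with $w_1\cdots w_{r-k}$. The same holds for $M(\alpha,k)_{r+s}$ if the letters of $z$ are instead smaller than all the $w_i$.
\end{corollary}

\begin{proof}
Both actions in \eqref{eq:table} are triangular. On $\ol e_u\otimes v_\alpha$, the diagonal entry of $\pi_i$ is $1,0,1,\eps_j$ in the four rows. On $e_u\otimes v_\alpha$ it is $0,1,1,\eps_j$.
\end{proof}

The next result shows that no third family is missing.

\begin{proposition}\label{prop:cyclic}
Let $\bk$ be a field and $\alpha\vDash r$. Every nonzero quotient $V$ of $M(\alpha)$ with $t_1(V)\le r+1$ is one of the $M(\alpha,k)$ or $N(\alpha,k)$.
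\end{proposition}

\begin{proof}
We have $V=M(\alpha)/\langle Y\rangle$ for an $H_{r+1}$-submodule $Y\subseteq M(\alpha)_{r+1}$. Use the basis $y_j=d_jv_\alpha$. The \emph{order} of a nonzero vector is the least $j$ for which $y_j$ occurs in it. By \eqref{eq:table}, $\pi_j$ takes a vector of order $j+1$ to one of order $j$. So the orders occurring in $Y$ are $1,\dots,n$, where $n=\dim Y$. The cases $n=0$ and $n=r+1$ are clear.

Otherwise $Y$ is generated by a unique vector of the form $y=y_n+cy_{n+1}+\cdots$, and every vector in $Y$ of order at least $n$ is a multiple of $y$. Hence $\pi_ny=(1+c)y$, and $\pi_jy=\eps_{j-1}y$ for $j>n$. The coefficient of $y_{n+1}$ in the first equation gives $c\in\{0,-1\}$. Let $y'=y_n$ if $c=0$, and let $y'=\ol d_nv_\alpha=y_n-y_{n+1}+\cdots$ if $c=-1$. By \eqref{eq:table}, we also have $\pi_jy'=\eps_{j-1}y'$ for $j>n$. If $y-y'$ were nonzero, it would have order $j+1$ for some $j>n$ and be an eigenvector of $\pi_j$. This is impossible, so $y=y'$.
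\end{proof}

\section{The Shift Functor}

The \emph{shift} $\Sigma V$ has $(\Sigma V)_n=V_{n+1}$, restricted to $H_n$, with transition map $\pi_{n+1}\phi$. It satisfies \eqref{eq:axiom} because
\[
\pi_{n+1}\pi_{n+2}\pi_{n+1}\phi^2=\pi_{n+2}\pi_{n+1}\pi_{n+2}\phi^2=\pi_{n+2}\pi_{n+1}\phi^2\qquad\text{on }V_{n+1}.
\]
The maps $d_1,\dots,d_{n+1}$ on $(\Sigma V)_n$ agree with those on $V_{n+1}$. By \eqref{eq:axiom}, $\phi\colon V\to\Sigma V$ is a morphism. Let $\kappa V$ be its kernel. Its cokernel $\Delta V$ is the \emph{derivative} of $V$.

\begin{lemma}\label{lem:les}
For $m\ge1$ there is a long exact sequence
\[
\cdots\to\Tor_{p-1}(\kappa V)_{m-1}\to\Tor_p(V)_m\to\Tor_p(\Delta V)_{m-1}\to\Tor_{p-2}(\kappa V)_{m-1}\to\cdots.
\]
In particular, $\Tor_0(\Delta V)_{m-1}\cong\Tor_0(V)_m$, and $\Tor_1(\Delta V)_{m-1}$ is a quotient of $\Tor_1(V)_m$.
\end{lemma}

\begin{proof}
In $K_p(V)_m$, the summands with $m\notin S$ form $K_p(\Sigma V)_{m-1}$, and those with $m\in S$ form $K_{p-1}(V)_{m-1}$. The component of the differential from the second kind to the first is $\pm\phi$. Discarding the second kind and reducing the first modulo $\phi V$ therefore defines a surjection of complexes $K(V)_m\to K(\Delta V)_{m-1}$. Up to signs, its kernel is the cone of the surjection $K(V)_{m-1}\to K(\phi V)_{m-1}$. The $p$th homology of this cone is $\Tor_{p-1}(\kappa V)_{m-1}$.
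\end{proof}

\section{Regularity}

The following lemma is the source of all our bounds.

\begin{lemma}\label{lem:inj}
If $\Tor_1(V)_{n+1}=0$, then $\phi\colon V_n\to V_{n+1}$ is injective.
\end{lemma}

\begin{proof}
There is an algebra map $\theta\colon H_{n+1}\to H_n$ that is the identity on $H_n$ and sends $\pi_n$ to $1$. Indeed, the braid relation between $\pi_{n-1}$ and $\pi_n$ becomes $\pi_{n-1}^2=\pi_{n-1}$. (For $n=0$, take $\theta$ to be the identity.) Define
\[
\rho\colon K_1(V)_{n+1}=\bigoplus_{j=1}^{n+1}V_n\longrightarrow V_n,\qquad \rho(v_1,\dots,v_{n+1})=\sum_j\theta(T_j)v_j .
\]
Applying $\theta$ to \eqref{eq:T} gives $\theta(T_j)T'_i=\theta(T_i)T'_{j-1}$ for $i<j$. Hence $\theta(T_j)d_i=\theta(T_i)d_{j-1}$ on $V_{n-1}$. This says that $\rho$ vanishes on boundaries.

If $\phi v=0$, then $(0,\dots,0,v)$ is a cycle, and so a boundary by Lemma \ref{lem:koszul}. Since $T_{n+1}=1$, we get $v=\rho(0,\dots,0,v)=0$.
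\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We induct on $n$. By Lemma \ref{lem:inj}, $(\kappa V)_n=0$. Hence $K_{p-1}(\kappa V)_{n+p-1}=0$, and Lemma \ref{lem:les} gives an injection
\[
\Tor_p(V)_{n+p}\hookrightarrow\Tor_p(\Delta V)_{n+p-1}.
\]
If $n=0$, the target is zero because $K_p(\Delta V)_{p-1}=0$. If $n>0$, then $\Tor_1(\Delta V)_n=0$ by Lemma \ref{lem:les}, and the target is zero by induction.

Finally, $\Tor_p(V)$ vanishes in degrees less than $p$. So $t_p(V)-p\le t_1(V)-1$ for every $p\ge1$, which gives the formula for $\reg(V)$.
\end{proof}

\section{Representation Stability}\label{sec:stability}

Fix $r\ge0$. We filter $V_r$ by the $\bk$-submodules
\[
E_k(V)=\sum_{j=r-k}^{r}d_jV_{r-1}\quad(-1\le k<r),\qquad E_r(V)=V_r .
\]
Thus $E_{-1}(V)=0$, and $V_r/E_k(V)=(\Delta^{k+1}V)_{r-k-1}$ for $k<r$. If $g=t_0(V)<r$, then $\Delta^{g+1}V=0$ by Lemma \ref{lem:les}, and so $E_g(V)=V_r$.

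\begin{proposition}\label{prop:key}
Suppose that $t_1(V)\le r$, and let $0\le k\le r$. Let $U\subseteq E_k(V)$ be a $\bk$-submodule consisting of vectors of type $\alpha\vDash r$, with $U\cap E_{k-1}(V)=0$. Then $\langle U\rangle\cong N(\alpha,k)\otimes_\bk U$.
\end{proposition}

\begin{proof}
Put $N=N(\alpha,k)\otimes U$. If $k<r$, then $\ol d_{r-k}U=0$ by Lemma \ref{lem:d}(b). So in all cases there is a morphism $f\colon N\to V$ with image $\langle U\rangle$, and it is injective in degree $r$. We prove that $f$ is injective by induction on $k$. By Lemma \ref{lem:inj}, $\phi$ is injective on $V_m$ for all $m\ge r$. This settles the case $k=0$, in which $N_m=\phi^{m-r}N_r$.

Let $k\ge1$, and let $\alpha^-=\eta_{r-1}(\alpha)$. We have $t_1(\Delta V)\le r-1$ by Lemma \ref{lem:les}. The filtration of $(\Delta V)_{r-1}=V_r/E_0(V)$ is
\[
E_j(\Delta V)=E_{j+1}(V)/E_0(V).
\]
So $U$ embeds in $(\Delta V)_{r-1}$ and satisfies the hypotheses there for $(r-1,k-1,\alpha^-)$. By induction,
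\begin{equation}\label{eq:ind}
N(\alpha^-,k-1)\otimes U\longrightarrow\Delta V
\end{equation}
is injective.

We claim that \eqref{eq:ind} factors through a surjection onto $\Delta N$. By Lemma \ref{lem:les}, $\Delta N$ is generated by $(\Delta N)_{r-1}=U$, which consists of vectors of type $\alpha^-$. If $k<r$, the operator $\ol d_{r-k}$ on $(\Sigma N)_{r-1}$ is $\ol\pi_{r-k}\cdots\ol\pi_{r-1}\pi_r\phi$. Modulo $\phi N_r$ it agrees with the operator $\ol d_{r-k}$ on $N_r$, which is zero. This proves the claim, and it follows that $\Delta f$ is injective.

Now let $m\ge r$, and suppose that $f$ is injective in degree $m$. Let $y\in N_{m+1}$ satisfy $f(y)=0$. Since $\Delta f$ is injective, $y=\phi y'$ for some $y'\in N_m$. Then $\phi f(y')=0$, so $f(y')=0$, and therefore $y'=0$.
\end{proof}

\begin{theorem}\label{thm:ring}
Let $\bk$ be any commutative ring, and let $V$ be an $\cH$-module with $t_0(V)\le r$ and $t_1(V)\le r$. Then $V_{\ge r}$ has a filtration of length at most $(r+1)!$ whose quotients have the form $N(\alpha,k)\otimes_\bk U$. Here $\alpha\vDash r$, $0\le k\le t_0(V)$, and $U$ is a $\bk$-module.
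\end{theorem}

\begin{proof}
List the permutations $w_1,\dots,w_{r!}$ of $[r]$ by weakly decreasing length, and put $W_i=\sum_{l\le i}\pi_{w_l}V_r$. The product $\pi_j\pi_w$ is either $\pi_w$ or $\pi_{w'}$ with $w'$ longer than $w$. So the $W_i$ are $H_r$-submodules, and each $W_i/W_{i-1}$ consists of vectors of a single type $\alpha_i$.

Refine this filtration by the $H_r$-submodules
\[
W_{i,k}=W_{i-1}+(W_i\cap E_k(V)),\qquad -1\le k\le r .
\]
Fix $i$ and $k\ge0$, and let $V'=V/\langle W_{i,k-1}\rangle$. Then $t_1(V')\le r$, and $E_j(V')$ is the image of $E_j(V)$. The submodule $U=W_{i,k}/W_{i,k-1}$ of $V'_r$ lies in $E_k(V')$. It meets $E_{k-1}(V')$ trivially, because $W_{i,k}\cap E_{k-1}(V)\subseteq W_{i,k-1}$. Proposition \ref{prop:key} now gives
\[
\langle W_{i,k}\rangle/\langle W_{i,k-1}\rangle\cong N(\alpha_i,k)\otimes U .
\]
We have $U=0$ for $k>t_0(V)$, since then $E_{k-1}(V)=V_r$. Finally, $\langle V_r\rangle=V_{\ge r}$ because $t_0(V)\le r$.
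\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Run the same argument with the given composition series in place of the $W_i$. For each $i$ exactly one $k$ has $U\ne0$, namely
\begin{equation}\label{eq:ki}
k_i=\min\{k : W_i\subseteq W_{i-1}+E_k(V)\}.
\end{equation}
For this $k$, the space $U$ is one-dimensional.
\end{proof}

\begin{corollary}
In the setting of Theorem \ref{thm:A}, for all $n\ge r$ we have
\[
\dim V_n=\sum_{k=0}^{r}\dim\big(E_k(V)/E_{k-1}(V)\big)\binom{n-r+k}{k}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:ki}, exactly $\dim E_k(V)$ of the $k_i$ are at most $k$. Now apply Corollary \ref{cor:shuffle}.
\end{proof}

\begin{corollary}\label{cor:effective}
An element of $\cG$ is the class of a module if and only if it is a sum of classes $[N(\alpha,k)]$ with $k\ge-1$.
\end{corollary}

\begin{proof}
By noetherianity, Theorem \ref{thm:A} applies to any finitely generated $V$ for some $r$. The quotient $V/V_{\ge r}$ has finite length, with factors $\bC_\alpha=N(\alpha,-1)$. For the converse, take a direct sum.
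\end{proof}

\begin{example}
The pairs $(\alpha_i,k_i)$ can depend on the composition series. Let $V=M((1))$ and $r=2$. Then $V_2$ has basis $e_{ab},e_{ba}$, and $E_0(V)=\bk e_{ab}$. The vector $e_{ba}$ has type $(2)$ and gives a filtration with quotients $N((2),1)$ and $N((1,1),0)$. The vector $e_{ab}-e_{ba}$ has type $(1,1)$ and gives a filtration with quotients $N((1,1),1)$ and $N((2),0)$.
\end{example}

\section{Grothendieck Group}\label{sec:groth}

We first compare the two families. Let $\alpha\vDash r$ and $0\le n\le r$. Define $\alpha_n^{01}$ and $\alpha_n^{10}$ to be the compositions of $r+1$ with binary words
\[
\eps_1\cdots\eps_{n-1}\,01\,\eps_{n+1}\cdots\eps_{r-1}\qquad\text{and}\qquad\eps_1\cdots\eps_{n-1}\,10\,\eps_{n+1}\cdots\eps_{r-1}.
\]
The first of the two new letters is omitted if $n=0$, and the second is omitted if $n=r$.

\begin{lemma}\label{lem:ses}
For $0\le k\le r$ and $n=r-k$, there are exact sequences
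\begin{gather*}
0\to N(\alpha_n^{01},k)\to M(\alpha,k)\to M(\alpha,k-1)\to0,\\
0\to N(\alpha_n^{10},k)\to N(\alpha,k)\to N(\alpha,k-1)\to0.
\end{gather*}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:basis}, each kernel has a basis indexed by the words that begin with $a^nb$. It is generated by the vector $y$ indexed by $a^nba^k$. By \eqref{eq:table}, $y$ has type $\alpha_n^{01}$ in the first case and type $\alpha_n^{10}$ in the second. The middle term has $t_1\le r+1$, so Proposition \ref{prop:key} applies in degree $r+1$. It shows that $\langle y\rangle$ is $N(\alpha_n^{01},k')$, respectively $N(\alpha_n^{10},k')$, for some $k'$. The kernel has dimension $k+1$ in degree $r+2$, so $k'=k$.
\end{proof}

If $0<n<r$, these kernels do not depend on $\eps_n$. This gives the following relations, of which \eqref{eq:small} is the smallest.

\begin{corollary}\label{cor:relations}
Let $0<k<|\alpha|$, and let $\alpha'$ be obtained from $\alpha$ by changing the letter of its binary word in position $|\alpha|-k$. Then
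\[
[M(\alpha,k)]-[M(\alpha,k-1)]=[M(\alpha',k)]-[M(\alpha',k-1)].
\]
The same holds with $N$ in place of $M$.
\end{corollary}

\begin{remark}\label{rmk:gap}
The proof of \cite[Theorem 5.6]{La} reduces linear independence to the case of a fixed $k$. The relations above show that this reduction is not valid. The proof of spanning there uses \cite[Theorem 5.1]{La}, according to which $M(\alpha,k)$ is the smallest quotient of $M(\alpha)$ of polynomial degree $k$. This overlooks the second family. For instance, $M((1),0)$ and $N((1),0)$ are both one-dimensional in every positive degree, but their degree $2$ parts are $\bC_{(1,1)}$ and $\bC_{(2)}$.
\end{remark}

Let $\cG_{r,g}$ be the subgroup of $\cG$ spanned by the $[M(\alpha,k)]$ with $|\alpha|\le r$ and $k\le g$. Call $(\alpha,k)$ \emph{reduced} if $|\alpha|-k\notin D(\alpha)$. The reduced pairs are the pairs $(\gamma,-1)$ and the pairs $(\beta\lhd\gamma,|\gamma|)$, and each occurs once in this list. By Corollary \ref{cor:relations} and induction on $k$, the group $\cG_{r,g}$ is already spanned by the reduced pairs with $|\alpha|\le r$ and $k\le g$.

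\begin{lemma}\label{lem:NinM}
If $\beta\vDash r+1$ and $0\le k\le r$, then $[N(\beta,k)]\in\cG_{r,k}$.
\end{lemma}

\begin{proof}
We induct on $r$, and for fixed $r$ on $k$. For $\alpha\vDash r$ we have $[N(\alpha,j)]\in\cG_{r,j}$. This is clear for $j=-1$ and $j=r$, and otherwise it holds by induction on $r$. So Lemma \ref{lem:ses} proves the claim when $\beta$ has the form $\alpha_n^{01}$ or $\alpha_n^{10}$, where $n=r-k$.

The only remaining case is that $0<n<r$ and the letters of $\beta$ in positions $n$ and $n+1$ are equal. Change the letter in position $n+1=|\beta|-k$ to obtain $\beta'$. Corollary \ref{cor:relations} gives
\[
[N(\beta,k)]=[N(\beta',k)]+[N(\beta,k-1)]-[N(\beta',k-1)].
\]
The first term on the right has just been treated. The other two lie in $\cG_{r,k-1}$ by induction on $k$.
\end{proof}

\begin{proposition}\label{prop:span}
Let $V$ be finitely generated, with $\reg(V)\le r$ and $\dim V_m=O(m^g)$, where $r\geq0$ and $g\ge-1$. Then $[V]\in\cG_{r,g}$.
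\end{proposition}

\begin{proof}
We have $t_0(V)\le r$ and $t_1(V)\le r+1$. By Theorem \ref{thm:A}, $V_{\ge r+1}$ is filtered by modules $N(\beta,k)$ with $\beta\vDash r+1$ and $0\le k\le r$. By Corollary \ref{cor:shuffle}, $k\le g$. So Lemma \ref{lem:NinM} gives $[V_{\ge r+1}]\in\cG_{r,g}$. The quotient $V/V_{\ge r+1}$ is filtered by modules $M(\alpha,-1)$ with $|\alpha|\le r$.
\end{proof}

We now bring in $\QSym$. For a finite-dimensional $H_k$-module $W$, define an $\cH$-module $W\boxtimes V$ by
\[
(W\boxtimes V)_m=H_m\otimes_{H_k\otimes H_{m-k}}(W\otimes V_{m-k}),\qquad\phi(h\otimes w\otimes v)=h\otimes w\otimes\phi v .
\]
This operation is associative and exact in each variable, and $W\boxtimes M(W')\cong M(W\boxtimes W')$. So it preserves finite generation and makes $\cG$ a $\QSym$-module. The map $\Ch[V]=\sum_m\Ch[V_m]$, from $\cG$ to the degree completion of $\QSym$, is $\QSym$-linear.

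\begin{lemma}\label{lem:triangular}
Let $\beta\vDash n$, $\gamma\vDash k$ and $r=n+k$. Then
\[
F_\gamma\cdot[M(\beta,0)]-[M(\beta\lhd\gamma,k)]\in\cG_{r,k-1}.
\]
\end{lemma}

\begin{proof}
Let $P=\bC_\gamma\boxtimes M(\beta,0)$. It is the quotient of $M(\bC_\gamma\boxtimes\bC_\beta)$ by a submodule generated in degree $r+1$. For $m\ge r$, the minimal coset representatives give a basis of $P_m$ indexed by the shuffles of $c^k$ with $a^nb^{m-r}$. As in \eqref{eq:table}, $\pi_i$ turns $ca$ into $ac$ and $cb$ into $bc$, and it fixes $ac$ and $bc$. On any other pair of letters it acts through the corresponding generator on $v_\gamma$ or on $\phi^{m-r}v_\beta$.

The vector $y$ indexed by $a^nc^k$ has type $\beta\lhd\gamma$. If $n>0$, then $d_ny$ is $\pi_n$ applied to the vector indexed by $a^nbc^k$. This is zero, since $\pi_n\phi v_\beta=0$ in $M(\beta,0)$. So $y$ defines a morphism $M(\beta\lhd\gamma,k)\to P$. It sends the basis vector indexed by $a^nu$ to the one indexed by $a^nu'$, where $u'$ is $u$ with each $a$ replaced by $c$. Hence it is injective.

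Its cokernel has $t_0\le r$ and $t_1\le r+1$, and so has regularity at most $r$ by Theorem \ref{thm:C}. In degree $m\ge r$ the cokernel has dimension $\binom mk-\binom{m-n}k=O(m^{k-1})$. Now apply Proposition \ref{prop:span}.
\end{proof}

\begin{lemma}\label{lem:independent}
The series $1$ and $\ell_\beta=\Ch[M(\beta,0)]$, for all compositions $\beta$, are linearly independent over $\QSym$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:shuffle}, $\ell_\beta=\sum_{s\ge0}F_{\beta+(s)}$. Then \eqref{eq:coproduct} shows that $\ell_\beta(X,Y)-\ell_\beta(X)\ell_\emptyset(Y)$ has bounded degree in $X$.

Suppose that $f+\sum_\beta f_\beta\ell_\beta=0$ is a finite relation with some $f_\beta\ne0$. Evaluate it on $(X,Y)$ and divide by the unit $\ell_\emptyset(Y)$. We find that $\sum_\beta f_\beta(X,Y)\ell_\beta(X)$ has bounded degree in $X$. Let $k$ be the largest degree of any $f_\beta$, and let $f_\beta^{(k)}$ be the degree $k$ part of $f_\beta$. Taking the part of degree $k$ in $Y$ and of large degree $m$ in $X$ gives
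\[
\sum_\beta f_\beta^{(k)}(Y)\,F_{\beta+(m-|\beta|)}(X)=0 .
\]
The compositions $\beta+(m-|\beta|)$ are distinct. So every $f_\beta^{(k)}$ is zero, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix $r,g\ge0$. Consider the classes $F_\gamma\cdot[\bC_\emptyset]=[M(\gamma,-1)]$ with $|\gamma|\le r$, together with the classes $F_\gamma\cdot[M(\beta,0)]$ with $|\beta|+|\gamma|\le r$ and $|\gamma|\le g$. By Lemma \ref{lem:triangular} and induction on $g$, they span $\cG_{r,g}$. By Lemma \ref{lem:independent}, their images under $\Ch$ are linearly independent. So they form a basis of $\cG_{r,g}$, and $\Ch$ is injective on $\cG_{r,g}$.

The reduced pairs with $|\alpha|\le r$ and $k\le g$ give a spanning set of the same finite cardinality, and hence also a basis. A nonzero finitely generated $V$ satisfies $\dim V_m=O(m^{t_0(V)})$, so $[V]\in\cG_{\reg(V),\,t_0(V)}$ by Proposition \ref{prop:span}. In particular, $\cG$ is the union of the $\cG_{r,g}$. All three statements follow.
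\end{proof}

The proof also shows that the relations of Corollary \ref{cor:relations} generate all relations among the classes $[M(\alpha,k)]$.

\section{Sharpness of the Stable Range}\label{sec:sharp}

Suppose that $V_{\ge r}$ is filtered by padded induced modules with $|\alpha|=r$. Each of them has regularity $r$ by Theorem \ref{thm:C}, and $\reg(V/V_{\ge r})<r$ by Lemma \ref{lem:koszul}. So $\reg(V)\le r$.

At $r=\reg(V)$, the conclusion of Theorem \ref{thm:A} already fails for $V=M(\beta,0)$ with $|\beta|=r\ge1$. Indeed, $V_r=\bC_\beta$ and $V_{r+1}=\bC_{\beta+(1)}$, whereas $N(\beta,0)_{r+1}=\bC_{\beta\lhd(1)}$. Theorem \ref{thm:D} says that this is not just a matter of choosing the wrong family. By Proposition \ref{prop:cyclic}, the module we construct has no filtration at all by quotients of the $M(\alpha)$, $\alpha\vDash3$, with relations in degree $4$.

Let $W$ have basis $v_n$ for $n\in\bZ/12$. Put $\mu_n=1$ if $n\equiv0,1\pmod4$ and $\mu_n=0$ otherwise, so that $\mu_{n+2}=1-\mu_n$. Define operators $x_i$ on $W$, for $i\in\bZ/6$, by
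\[
x_{i+3}=1-x_i,\qquad x_nv_n=v_{n-1},\qquad x_{n+1}v_n=v_n,\qquad x_{n-1}v_n=\mu_nv_n .
\]
It follows that $x_{n+2}v_n=(1-\mu_n)v_n$ and $x_{n-2}v_n=0$. Each $x_i$ is idempotent.

\begin{lemma}\label{lem:x}
\begin{enumerate}[(a)]
\item $x_ix_{i+1}x_i=x_{i+1}x_ix_{i+1}$ for all $i$.
\item $x_4x_3x_2x_1=x_3x_2x_1x_3-x_2x_1x_3x_2$.
\item No complete flag in $W$ is stable under all the $x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since the $x_i$ are idempotent, the difference of the two sides only changes sign when $i$ is replaced by $i+3$. So on $v_n$ it suffices to check $i=n-1,n,n+1$. In these three cases, both sides send $v_n$ to $\mu_nv_{n-2}$, to $(1-\mu_{n-1})v_{n-1}$, and to $(1-\mu_n)v_n$, respectively.

(b) Put
\[
R_i=x_{i+3}x_{i+2}x_{i+1}x_i-x_{i+2}x_{i+1}x_ix_{i+2}+x_{i+1}x_ix_{i+2}x_{i+1}.
\]
Substituting $x_{i+3}=1-x_i$ and $x_{i+4}=1-x_{i+1}$ and expanding gives
\[
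R_{i+1}-R_i=x_{i+2}x_{i+1}x_{i+2}-x_{i+1}x_{i+2}x_{i+1}=0 .
\]
Hence
\[
R_1v_n=R_{n-2}v_n=0-\mu_{n-1}\mu_nv_{n-2}+\mu_{n-1}\mu_nv_{n-2}=0.
\]

(c) The product $x_1x_2\cdots x_{12}$ fixes $v_0$. On a one-dimensional subquotient it acts by zero, because one of $x_1$ and $x_4$ does. A stable complete flag would therefore make it nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By Lemma \ref{lem:x}(a), $W$ is an $H_3$-module with $\pi_1=x_4$ and $\pi_2=x_5$. The same space carries a second $H_3$-module structure $W'$, with $\pi_1=x_4$ and $\pi_2=x_3$. The $H_4$-module $\bC_{(1)}\boxtimes W'$ is $W^{\oplus4}$ with the action
\begin{align*}
\pi_1(w_1,w_2,w_3,w_4)&=(0,\ w_1+w_2,\ x_4w_3,\ x_4w_4),\\
\pi_2(w_1,w_2,w_3,w_4)&=(x_4w_1,\ 0,\ w_2+w_3,\ x_3w_4),\\
\pi_3(w_1,w_2,w_3,w_4)&=(x_3w_1,\ x_3w_2,\ 0,\ w_3+w_4).
\end{align*}
For $w\in W$, put
\[
f(w)=(x_2x_1w,\ -x_2w,\ w,\ 0),\qquad g(w)=\pi_3f(w)=(x_3x_2x_1w,\ -x_3x_2w,\ 0,\ w).
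\]
We have $\pi_1f(w)=f(x_4w)$, since $x_1x_4=0$. We have $\pi_2f(w)=f(x_5w)$, since $x_4x_2x_1=x_2x_1x_5$ by Lemma \ref{lem:x}(a). So $f$ is $H_3$-linear on $W$. Next, $\pi_1g(w)=g(x_4w)$ and $\pi_3g(w)=g(w)$. Finally, Lemma \ref{lem:x}(a) and (b) give
\begin{equation}\label{eq:d2}
\pi_2g(w)=(x_4x_3x_2x_1w,\ 0,\ -x_3x_2w,\ x_3w)=g(x_3w)-f(x_3x_2w).
\end{equation}
Thus $X=f(W)\oplus g(W)$ is an $H_4$-module of dimension $24$, and $f$ induces a surjection $M(W)_4\to X$.

Let $V$ be the quotient of $M(W)$ by the submodule generated by the kernel of this surjection. Then $V_3=W$ and $V_4=X$, with $d_4=f$, $d_3=g$ and $d_2=\pi_2g$. Also $t_0(V)=3$ and $t_1(V)\le4$, so $\reg(V)=3$ by Theorem \ref{thm:C}. The module $\Delta^2V$ is generated in degree $1$, and
\[
(\Delta^2V)_2=V_4/(d_3W+d_4W)=0.
\]
So $\Delta^2V$ vanishes in degrees at least $2$. It follows that $\dim(\Delta V)_m$ is bounded, and that $\dim V_m=O(m)$.

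Suppose that $V$ has a filtration as in the statement. It must have twelve steps, say $V^1\subset\dots\subset V^{12}=V$. Let $k_i$ be the second index of the $i$th quotient. The growth of $V$ forces $k_i\le1$. On the other hand, $\sum_i(k_i+1)=\dim V_4=24$. So every $k_i$ equals $1$, which gives $\dim V^i_3=i$ and $\dim V_4^i=2i$. Therefore
\[
V_4^i=f(V_3^i)\oplus g(V_3^i).
\]
By \eqref{eq:d2}, $V_3^i$ is stable under $x_3$. It is an $H_3$-submodule of $W$, so it is also stable under $x_4$ and $x_5$. Hence the $V_3^i$ form a complete flag stable under all the operators $x_j$. This contradicts Lemma \ref{lem:x}(c).
\end{proof}

\section{Further Questions}

\begin{enumerate}
\item Theorem \ref{thm:D} rules out a filtration at $r=\reg(V)$, while Theorem \ref{thm:B} gives a decomposition in $\cG$ in that range, with signs. Is $[V_{\ge r}]$ always a sum of classes $[M(\alpha,k)]$ and $[N(\alpha,k)]$ with $|\alpha|=r$ when $r=\reg(V)$? We have not been able to decide this.
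\item The modules generated in degree $r$ with relations in degree $r+1$ form an exact category. The padded induced modules with $|\alpha|=r$ are simple objects of it, and Theorem \ref{thm:D} shows that there can be others. Can all the simple objects be classified?
\end{enumerate}

\end{document}
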